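# Completely split train tracks for all automorphisms of free products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every outer automorphism of a free product that permutes the conjugacy classes of the factors has a completely split relative train track representative. No power is taken, and the factors are arbitrary. We deduce Lyman's index inequality without its finite generation and rotationless power hypotheses. We also determine exactly which factors allow every automorphism to have a power represented by a CT in her sense.

## 1. Introduction

Let $F=A_1*\dots*A_n*F_r$ be nontrivial, with each $A_i\neq1$. Let $\mathcal A$ be the set of conjugates of the $A_i$, called the *peripheral subgroups*. Write $\operatorname{rk}$ for Kurosh rank, so that $\operatorname{rk}F=n+r$.

### Previous results

Every $\varphi\in\operatorname{Out}(F,\mathcal A)$ has a relative train track representative [BH, CT, FM, L2]. Feighn and Handel [FH1] introduced the stronger notion of a completely split map. They showed that every *rotationless* element of $\operatorname{Out}(F_r)$ is represented by a CT, which is a completely split map with further normalizations. For countable $A_i$, Lyman [L] proved the following.

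1. Every rotationless $\varphi\in\operatorname{Out}(F,\mathcal A)$ is represented by a CT.
2. Every $\varphi$ has a rotationless power if each $A_i$ has bounded torsion and *bounded periods*. The latter means that each automorphism of $A_i$ has a bound on the sizes of its finite orbits. She asked to what extent these conditions are necessary.
3. The inequality of Theorem B below holds if the $A_i$ are finitely generated and $\varphi$ has a rotationless power. This sharpens and extends [BH, CT, GJLL, Ma, FH2].

More recently, Guerch [Gu] constructed aperiodic finite index subgroups of $\operatorname{Out}(F,\mathcal A)$. He assumes that the factors are finitely presented, torsion-free, and satisfy aperiodicity conditions of their own.

### New results

**Theorem A.** *Let the $A_i$ be arbitrary groups. Every $\varphi\in\operatorname{Out}(F,\mathcal A)$ is represented by a relative train track map $f$ on a minimal tree such that:*

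1. *the image of each edge of an irreducible stratum, and of each connecting path in a zero stratum, is completely split;*
2. *for every edge path $\sigma$, the path $f^k_\#\sigma$ is trivial or completely split for all large $k$.*

*The terms of a complete splitting are edges, connecting paths, indivisible periodic Nielsen paths, and exceptional paths. The filtration can be chosen to realize any given chain of $\varphi$-invariant free factor systems.*

Definitions are in §2. Because no power is taken, this is, to my knowledge, new even for free groups. I do not claim the remaining normalizations of a CT. Theorem C shows that they cannot all be achieved in general, even after passing to a power.

Let $\partial F$ be the space of ends of a Bass–Serre tree of the free product. Write $g_k\to P$ if $g_kx\to P$ for some, and hence any, point $x$. For $\Phi\in\varphi$, make the following definitions.

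- An end $P$ is *attracting* if $\Phi^k(g)\to P$ for some $g\in F$, and $P$ is not a limit of elements of $\operatorname{Fix}\Phi$.
- An attracting end $P$ is an *eigenray* if there are $m\ge1$ and a free factor $B$ relative to $\mathcal A$ such that $P\in\partial B$ and $\Phi^{mk}(g)\to P$ for all $1\ne g\in B$.
- $a(\Phi)$ and $b(\Phi)$ are the numbers of $\operatorname{Fix}\Phi$-orbits of attracting ends and of eigenrays.
- $c(\Phi)$ is the number of $\operatorname{Fix}\Phi$-orbits of $\Phi$-invariant peripheral subgroups that meet $\operatorname{Fix}\Phi$ trivially.

These counts include everything counted in [L]; see §7.

**Theorem B.** *Let the $A_i$ be countable. For every $\varphi\in\operatorname{Out}(F,\mathcal A)$,*
$$\sum_{\Phi}\max\Big\{0,\ \operatorname{rk}\operatorname{Fix}\Phi+\tfrac12a(\Phi)+\tfrac12b(\Phi)+c(\Phi)-1\Big\}\le n+r-1 .$$
*The sum is over isogredience classes, that is, over $\Phi\in\varphi$ up to conjugation by inner automorphisms.*

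**Theorem C.** *Let the $A_i$ be countable, with $n+r\ge2$ and $F\not\cong C_2*C_2$. The following are equivalent, in the terminology of [L].*

- *(a) Every $\varphi\in\operatorname{Out}(F,\mathcal A)$ has a rotationless power.*
- *(b) Every $\varphi\in\operatorname{Out}(F,\mathcal A)$ has a power represented by a CT.*
- *(c) Every $A_i$ has bounded periods.*

This answers Lyman's question: bounded periods are necessary, and bounded torsion is superfluous. For example, a partial conjugation of $BS(2,3)*\mathbb Z$ has no rotationless power. Theorems A and B still apply to it.

### Tools

Apart from standard facts about trees and relative train tracks, Theorems A and B use two quoted results.

**(TT)** [BH, CT, FM, L2] *If $\mathcal B$ is a maximal proper $\varphi$-invariant free factor system, then $\varphi$ is represented by a train track map with irreducible transition matrix. It is defined on a minimal tree with trivial edge stabilizers whose nontrivial vertex stabilizers are the groups of $\mathcal B$.*

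**(Ind)** [GL; H, §4.1] *Let a countable free product $(F,\mathcal B)$ of Kurosh rank at least $2$ act minimally on an $\mathbb R$-tree, with trivial arc stabilizers and with $\mathcal B$ elliptic. Let $\nu(y)$ be the number of $\operatorname{Stab}(y)$-orbits of directions at $y$. Then the numbers $2\operatorname{rk}_{\mathcal B}\operatorname{Stab}(y)+\nu(y)-2$ are nonnegative. Their sum over orbits of points is at most $2\operatorname{rk}_{\mathcal B}F-2$.*

We build the representative from the top down. Before blowing up the vertices of an irreducible train track, we attach an extra edge for each lift that needs a fixed point. All cancellation can then be analysed in an absolute train track with these extra edges.

Section 3 and the commutation argument in §4 adapt arguments of [BH, BFH, FH1, L]. The change of marking in §5 is an idea from [FH1]. Guarded paths are a variant of the hard splittings of [BG]. For related blow-ups see [L, §1] and [Mu]. The use of a limit tree in §6 follows [GJLL].

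## 2. Definitions

### Representatives

Fix $\Phi_0\in\varphi$ and let $\Gamma=F\rtimes\langle f\rangle$, where $fgf^{-1}=\Phi_0(g)$. Put $\deg(gf^k)=k$, and let $\Gamma^+$ be the monoid of elements of nonnegative degree.

A *representative* is a simplicial tree $T$, not necessarily minimal, with a continuous action of $\Gamma^+$ such that:

- $F$ acts simplicially, cocompactly, without inversions, and with trivial edge stabilizers;
- the nontrivial vertex stabilizers $F_v$ are exactly the peripheral subgroups;
- $f$ maps vertices to vertices, and maps each edge homeomorphically onto an arc.

The elements of degree $k$ are the lifts of the $k$th iterate of the map on $T/F$.

A *path* is an arc $[x,y]$, and an *edge path* is one whose endpoints are vertices. Put $h_\#[x,y]=[hx,hy]$. The monoid $\Gamma^+$ acts on directions. A turn $\{d,d'\}$ is *legal* if $hd\ne hd'$ for all $h\in\Gamma^+$.

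A point, or a direction at a vertex, is *periodic* if some element of positive degree fixes it. A *periodic Nielsen path* is a nontrivial edge path whose endpoints are fixed by a common element of positive degree. Its projection is a "periodic almost Nielsen path" in [L]. It is *indivisible* if it is not a concatenation of two such paths.

Every vertex, and every direction at a vertex, has a periodic iterate. Vertices with nontrivial stabilizer are periodic. We use four elementary facts.

**(F1)** Elements of the same degree are equal if they agree on a direction, or on two points with distinct images. Indeed, they differ by an element of $F$ fixing an arc.

**(F2)** Distinct directions in the same $F$-orbit have distinct images, since $F$ acts freely on directions.

**(F3)** The map $f$ permutes the periodic points, and also the periodic directions. So $\Gamma$ acts on these sets.

Invariance follows by conjugation, and surjectivity follows from $x=hx=f(f^{-1}h)x$. For injectivity, suppose $fx=fy$. Choose $h,h'$ of equal positive degree fixing $x,y$ respectively. Then $x=hy=gy$, where $g=hh'^{-1}\in F$. Applying $h'$ shows that $h'gh'^{-1}$ fixes $y$. The group $F_y$ is trivial or peripheral, so $h'$ normalizes it. Hence $g\in F_y$ and $x=y$.

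By (F1), the stabilizer in $\Gamma$ of a periodic direction $d$ is infinite cyclic. Write $t_d$ for its generator of positive degree.

**(F4)** The map $f$ is a quasi-isometry, so $\Gamma$ acts on $\partial T=\partial F$. The $F$-stabilizer of an end $P$ is trivial or generated by a hyperbolic element. Every element of $\Gamma$ fixing $P$ centralizes this stabilizer, since it preserves the generator that translates towards $P$.

### Guarded paths

A nontrivial path $\sigma$ is *guarded* if no element of $\Gamma^+$ identifies an endpoint of $\sigma$ with another point of $\sigma$. A *legal concatenation*, written $\sigma_1\cdot\ldots\cdot\sigma_s$, is a concatenation of guarded paths with legal turns at the junctions.

**Lemma 1.** *Let $h\in\Gamma^+$.*

- *(a) If $\sigma$ is guarded with initial direction $d$, then $h_\#\sigma$ is guarded with initial direction $hd$.*
- *(b) A legal concatenation $\sigma=\sigma_1\cdot\ldots\cdot\sigma_s$ is guarded, and $h_\#\sigma=h_\#\sigma_1\cdot\ldots\cdot h_\#\sigma_s$. At a junction $z$, the two components of $\sigma\setminus z$ map into different components of $T\setminus hz$.*
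- *(c) A concatenation of guarded paths is legal if their $f^k_\#$-images concatenate without cancellation for all large $k$.*
- *(d) If $h$ fixes the endpoints of a legal concatenation of edge paths, then it fixes every junction.*

*Proof.* If $x$ is the initial point of $\sigma$, then $h(\sigma\setminus x)$ is connected and misses $hx$. It therefore lies in the direction $hd$. Together with $h_\#\sigma\subset h(\sigma)$, this gives (a), then (b) by induction on $s$, and (c).

For (d), consider the finite ordered set of vertices that divide $\sigma$ into a legal concatenation of two paths. By (b), $h$ is a strictly increasing self-map of this set. It is therefore the identity on it. ∎

### Completely split train tracks

A *completely split train track* is a representative that is a relative train track map [BH; L, §1] and satisfies (S1)–(S4) below. We abbreviate "exponentially growing" to EG.

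**(S1)** Zero strata contain no periodic vertex. Each irreducible stratum that is not EG has one of two types.

- *Periodic:* $f$ permutes its edges.
- *NEG:* its edges are oriented and have periodic endpoints. They satisfy $f(E)=E'u$, with $E'$ in the stratum and $u$ in lower strata, and $u$ is nontrivial for some $E$.

A direction is *growing* if it is the initial direction of an NEG edge, or a periodic direction in an EG stratum. Every periodic direction is growing or lies in a periodic stratum.

**(S2)** If an edge $E$ starts with a growing direction, then $f(E)$ is an edge $E'$ or has the form $E'\cdot u$.

For a growing direction $d$ with edge $E$, put $t=t_d$. Then $t_\#E=E\cdot u$ for some $u$, and
$$R_d=E\cdot u\cdot t_\#u\cdot t^2_\#u\cdots$$
is a ray. Call its end $P_d$. Property (S2) gives $P_{hd}=hP_d$.

A *bridge* is a guarded edge path whose inward directions $d,d'$ at the two endpoints are growing and satisfy $P_d=P_{d'}$. The map $f_\#$ takes bridges to bridges. A *connecting path* is a nontrivial path in a zero stratum whose endpoints lie on edges of irreducible strata.

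A *unit* is an edge of an irreducible stratum, a connecting path, or a bridge. A path is *completely split* if it is a legal concatenation of units.

**(S3)** Every unit is guarded, and its $f_\#$-image is completely split.

**(S4)** For every edge path $\sigma$, the path $f^k_\#\sigma$ is trivial or completely split for all large $k$.

A bridge is *exceptional* if it has the form $E\gamma\bar E'$, where $E,E'$ are NEG edges, and $\gamma$ and the remainders of both rays lie on the axis of one element of $F$. These are the analogues of the paths $Ew^p\bar E'$ of [FH1].

**Lemma 2.** *In a completely split train track, $P_d$ has trivial $F$-stabilizer whenever $d$ lies in an EG stratum. Every non-exceptional bridge is an indivisible periodic Nielsen path, and there are finitely many $F$-orbits of these.*

*Proof.* Suppose $1\neq w\in F$ fixes $P_d$. Let $x$ be the far endpoint of the edge $E$ of $d$, and put $x_i=t_d^ix$. For large $i$ the vertex $x_i$ lies on the axis of $w$. So $x_{i+p}=w^qx_i$ for some $i$, some $p>0$ and some $q\neq0$. By (F4), $x_{i+jp}=w^{jq}x_i$ for all $j\ge 0$.

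Thus $E$ grows linearly, so it is NEG and $x$ is periodic. By (F3), $x_{jp}=w^{jq}x$ for all $j\ge0$. These points lie in order on a ray, so $x$ lies on the axis. Consequently a bridge whose end $P_d$ has nontrivial stabilizer is exceptional.

Now consider a bridge for which $P_d=P_{d'}$ has trivial stabilizer. Powers of $t_d$ and $t_{d'}$ of equal degree must coincide. Call this common power $h$; it fixes both endpoints. Given $d$, each $F$-orbit contains at most one possible $d'$. This proves finiteness.

Periodic Nielsen paths are guarded by (S3) and (S4). Distinct periodic directions form a legal turn by (F3). So a division of our bridge into two periodic Nielsen paths would be legal, and $h$ would fix the junction by Lemma 1(d). But the bridge lies in $R_d\cup R_{d'}$. By Lemma 1(b), $h$ fixes no vertex of either ray other than its initial vertex. ∎

## 3. Expanding train tracks

In this section $S$ is a representative with an $F$-invariant metric. We assume that $f$ maps each edge to a legal path, stretching it uniformly by $\lambda>1$. We do not assume irreducibility.

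Nontrivial legal paths are guarded. Every periodic direction has a legal ray $R_d$, and we regard it as growing. Since $f$ is a quasi-isometry, there is a bounded cancellation constant $C_0$: the set $f(\sigma)$ always lies within $C_0$ of $f_\#\sigma$.

A path is *balanced* if it has exactly one illegal turn, located at its midpoint, and its $f^k_\#$-images are nontrivial and of bounded length. Its two halves are its *legs*. The following properties are immediate.

- Balanced paths are guarded, and their tightened images are balanced.
- Legs have length at most $C_0/(\lambda-1)$.
- Two nested balanced paths with the same midpoint are equal, since otherwise the longer one would grow.

**Lemma 3.** *The map $f_\#$ does not increase the number of illegal turns. After subdividing $S$ at finitely many orbits of periodic points, every path, with arbitrary endpoints, has an iterate that is trivial or a legal concatenation of legal paths and balanced bridges.*

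*Proof.* **Reduction to balanced paths.** A path covered by $s+1$ legal paths has at most $s$ illegal turns. This proves the first statement. After iterating, we may assume that all iterates of $\sigma$ have exactly $s$ illegal turns.

Let $\sigma_0,\dots,\sigma_s$ be the maximal legal subpaths of $\sigma$. Let $c_i(k)$ be the length of the overlap of $f^k\sigma_{i-1}$ and $f^k\sigma_i$, with $c_0=c_{s+1}=0$. No $f^k\sigma_i$ is covered by its neighbours, so
$$c_i(k)+c_{i+1}(k)<\lambda^k|\sigma_i|.$$

We also have $0\le c_i(k+1)-\lambda c_i(k)\le C_0$. This difference is positive infinitely often, because the $i$th turn stays illegal. Therefore $\ell_i=\lim_k\lambda^{-k}c_i(k)$ satisfies
$$\ell_i+\ell_{i+1}\le|\sigma_i|,\qquad 0<\lambda^k\ell_i-c_i(k)\le C_0/(\lambda-1),$$
where the second statement is for $1\le i\le s$.

So the $\ell_i$-neighbourhoods in $\sigma$ of the illegal turns are balanced and have disjoint interiors. Together with the remaining legal pieces they form a legal concatenation.

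**Endpoints of balanced paths.** Read both legs from the midpoint and project them to the finite graph $S/F$. The resulting pair of edge sequences, whose last edges may be crossed only partly, is the *shape*. There are finitely many shapes.

The $f^k$-images of the legs separate at an illegal turn. By (F2), the length of their overlap is therefore the first time at which their projections head in different directions.

Suppose two balanced paths have the same shape and leg lengths $\ell<\ell'$. Their overlaps then agree for every $k$. The $k$th iterate of the longer path has legs of length at least $\lambda^k(\ell'-\ell)$, a contradiction.

Thus endpoints of balanced paths form finitely many $F$-orbits. The set of endpoints is $f$-invariant, so each endpoint has a periodic iterate. Subdivide at the periodic ones.

**Balanced paths become bridges.** After iteration, the inward directions $d,d'$ at the endpoints are periodic. Legs have bounded length, so after further iteration they are initial segments of $R_d$ and $R_{d'}$. There are finitely many orbits of such legs. By (F2), at most one translate of a given leg can form an illegal turn with another given leg. So there are finitely many orbits of such balanced paths.

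Some iterate therefore has both endpoints fixed by an element $h$ of positive degree. The $h^j$-images of its midpoint lie on both rays and tend to infinity. Hence it is a bridge. ∎

Assume from now on that $S$ has been subdivided in this way.

**Lemma 4.** *Suppose $t$ has positive degree and fixes no point of $S$. Then there is a periodic vertex $x$ such that $u=[x,tx]$ is a legal concatenation of edges and balanced bridges, and $u\cdot t_\#u$ is a legal concatenation.*

*Proof.* At each point $y$ draw an arrow towards $ty$.

Two arrows, at $y$ and $z$, cannot both point out of $[y,z]$. Otherwise $[ty,tz]$ contains $y,z$ in that order. Let $\operatorname{pr}$ be the projection to $[ty,tz]$, and take the first point of $[y,z]$ fixed by $\operatorname{pr}\circ t$. This map is not locally constant there, so that point is fixed by $t$.

The arrows at the ends of an edge cannot point at each other either. Projecting to that edge would again give a fixed point. So following arrows from a vertex $y_0$ traces a ray $R$, and every arrow in $S$ points towards the end of $R$.

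Let $y_1$ be the projection of $ty_0$ to $R$. Every $y\ge y_1$ on $R$ has a $t$-preimage in $[y_0,y)$. Successive preimages eventually enter $[y_0,y_1]$, since otherwise they would converge to a fixed point. Starting far out, this takes arbitrarily many steps. By compactness, some $p\in[y_0,y_1]$ has $t^kp\in R$ for all $k\ge 0$. These points increase along $R$.

By Lemma 3, for large $k$ the path $u_k=[t^kp,t^{k+1}p]$ is a legal concatenation of legal paths and balanced bridges. By Lemma 1(c), $u_k\cdot u_{k+1}\cdots$ is a legal concatenation.

If $u_k$ contains a bridge, let $x$ be an endpoint of that bridge. Otherwise $u_k$ is legal, and after increasing $k$ it contains a vertex $x$. In either case, cut the ray at the points $t^jx$. Finally, replace $x$ by a periodic $t$-iterate. ∎

## 4. Adding fixed points

Let $S$ be a train track for $(F,\mathcal B)$ given by (TT). In the *isometric case*, $\Gamma$ acts on $S$ by simplicial automorphisms. In the *expanding case*, §3 applies with the Perron–Frobenius metric. In both cases $S$, suitably subdivided, is a completely split train track for $(F,\mathcal B)$.

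Let $t_1,\dots,t_s\in\Gamma$ have positive degree. Subdivide at finitely many orbits of periodic points, so that each $t_i$ with a fixed point fixes a vertex. An expanding stratum stays irreducible, since each new edge eventually covers old ones.

Now let $t=t_i$ have degree $m$ and no fixed point. Choose $x$ and $u=[x,tx]$ by Lemma 4. In the isometric case, instead take $x$ to be a vertex on the axis of $t$.

For each $\gamma\in\Gamma$ with $0\le\deg\gamma<m$, add an edge $E_\gamma$ from a new vertex to $\gamma x$. Call this edge a *hair*, the new vertex its *tip*, and $\gamma x$ its *foot*. Set $gE_\gamma=E_{g\gamma}$ for $g\in F$, and
$$f(E_\gamma)=\begin{cases}E_{f\gamma}&\text{if }\deg\gamma<m-1,\\ E_g\,(gu)&\text{if }f\gamma=gt\text{ with }g\in F.\end{cases}$$
Then $t(E_1)=E_1u$, so $t$ fixes a tip. Doing this for each such $t_i$ gives a representative $S^+$.

**Proposition 5.** *$S^+$ is a completely split train track, in which each family of hairs is an NEG stratum.*

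*Proof.* Only tips map to tips. The untightened path $t^j(E_1)$ is $E_1\,u\,t(u)\cdots t^{j-1}(u)$. By Lemma 1 it reaches $t^jx$ only at its end. So hairs are guarded, and $E_1\cdot u$ is a legal concatenation. This gives (S1)–(S3). It remains to prove (S4).

**Smooth hairs.** Call a hair *smooth* if $S$ is expanding and its path $u$ is legal. Call it *rough* otherwise. Give a smooth hair $E_\gamma$ the length $\lambda^{\deg\gamma}|u|/(\lambda^m-1)$, and let $S'$ be the union of $S$ and the smooth hairs.

In the expanding case, $S'$ satisfies the hypotheses of §3. Subdivide it as in Lemma 3. No hair is subdivided, since hairs have no interior periodic points. So (S4) holds for paths in $S'$. In the isometric case $S'=S$, and this is trivial.

**Weights.** The *weight* of an edge path in $S'$ is its number of edges in the isometric case, and its number of illegal turns in the expanding case. The map $f_\#$ does not increase weight.

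Consider the ray of a rough hair with initial direction $d$. Its *markers* are its edges in $S$ in the isometric case, and the balanced bridges of its splitting in the expanding case. The element $t_d$ shifts the sequence of markers by a positive number, namely the weight of $u$.

**Claim.** *There is $K$ such that, if the rays of two rough hairs share a coherently oriented segment of weight at least $K$, then they have the same end.*

Let $t,t'$ be the corresponding elements, with shifts $p,q$. A common segment of weight $p+q+3$ contains $p+q+1$ consecutive common markers. In the expanding case, this uses that nested balanced paths with the same midpoint are equal.

Number the markers so that $\rho_i=\rho'_i$ for $0\le i\le p+q$. Both $tt'$ and $t't$ send $\rho_0$ to $\rho_{p+q}$. So $t$ and $t'$ commute by (F1). For $i>p+q$, induction gives
$$\rho_i=t_\#\rho'_{i-p}=(tt')_\#\rho'_{i-p-q}=(t't)_\#\rho_{i-p-q}=t'_\#\rho'_{i-q}=\rho'_i .$$
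There are finitely many possible shifts, so the claim follows.

**Paths starting at a rough tip.** Let $\sigma=[o,o']$ be nontrivial, where $o$ is the tip of a rough hair $E$ with foot $x$. Let $t$ be the positive generator of the stabilizer of $o$. If $o'$ is also a rough tip, define $x',t'$ likewise. Otherwise put $x'=o'$.

If both endpoints are rough tips and their rays have the same end, then $\sigma$ is a bridge. Assume this is not the case.

Let $W$ be the weight of $[x,x']$. Let $O,O',X,X'$ be the $f^k$-images of $o,o',x,x'$. Then $[X,X']$ has weight at most $W$, and $[O,X]$ is an initial segment of the ray at $O$. Project $X$ and $X'$ to $[O,O']$, and let $z$ be the projection nearer to $O$. Then $z\in[O,X]$.

If the two projections differ, then $[z,X]\subset[X,X']$. If they agree, then $[z,X]$ is a possibly trivial, coherently oriented overlap of $[O,X]$ and $[O',X']$, followed by a subpath of $[X,X']$. In either case the claim shows that $[z,X]$ has weight at most $W+K$.

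Fix $M>W+K$ and put $y=t^{-M}x$, using (F3). Put $y'=t'^{-M}x'$ if $o'$ is a rough tip, and $y'=o'$ otherwise. For large $k$ we have $f^kt^{-M}\in\Gamma^+$, and $[f^ky,X]$ is a terminal segment of $[O,X]$ of weight at least $M$. Hence $f^ky\in[O,z]$.

Arguing symmetrically at the other end, we find that
$$f^k_\#\sigma=f^k_\#[o,y]\;\;f^k_\#[y,y']\;\;f^k_\#[y',o']$$
without cancellation, for all large $k$. The first factor is $(f^kt^{-M})_\#E$, which is completely split. The last factor is similar or trivial. The middle factor lies in $S'$, so it is eventually trivial or completely split. Lemma 1(c) finishes the proof. ∎

## 5. Proof of Theorem A

**Theorem 6.** *Let $t_1,\dots,t_s\in\Gamma$ have positive degree. There is a completely split train track $T$ with vertices $o_i$ fixed by $t_i$, such that every valence-one vertex lies in some orbit $\Gamma o_i$. Its filtration can realize any given chain of invariant free factor systems.*

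For $s=0$ the tree is cocompact and has no valence-one vertex, so it is minimal. Together with Lemma 2, this gives Theorem A.

*Proof.* We induct on $\operatorname{rk}F$. If $F$ is peripheral, take $T$ to be a point.

Otherwise choose a maximal proper invariant free factor system $\mathcal B$ that carries $\mathcal A$ and the proper members of the given chain. Construct $S^+$ as in §4, and choose a vertex $v_i$ of $S^+$ fixed by $t_i$.

We will replace each vertex $v$ of $S^+$ by a tree $T_v$, its *fibre*. Each direction $d$ at $v$ will be attached at a vertex $\xi(d)\in T_v$, in such a way that
$$\xi(hd)=h\,\xi(d)\qquad\text{for all }h\in\Gamma^+. \tag{1}$$

**Step 1: fibres over periodic vertices.** If $v$ is periodic and $F_v=1$, let $T_v$ be a point.

In each remaining $\Gamma$-orbit of periodic vertices, choose one vertex $v$. Its stabilizer $\Gamma_v$ has degrees $p\mathbb Z$ for some $p\ge 1$. With the degree divided by $p$, it is the mapping torus of an automorphism of $F_v$. Moreover $\operatorname{rk}F_v<\operatorname{rk}F$.

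Apply the induction hypothesis to $\Gamma_v$, with the restricted chain and with the following finite list:

- the element $t_d$, for one $d$ in each $\Gamma_v$-orbit of periodic directions at $v$;
- the element $\gamma^{-1}t_i\gamma$, for each $i$ such that $v_i=\gamma v$ for some chosen $\gamma$.

This gives $T_v$.

For each $v'\in\Gamma v$, choose $\gamma_{v'}$ with $\gamma_{v'}v=v'$ and $0\le\deg\gamma_{v'}<p$, taking $\gamma_v=1$. Let $T_{v'}$ be a copy of $T_v$. Let $h\in\Gamma^+$ map $T_{v'}$ to $T_{hv'}$ by $\gamma_{hv'}^{-1}h\gamma_{v'}$. This element lies in $\Gamma_v^+$, because its degree is a multiple of $p$ greater than $-p$.

Thus $\Gamma^+$ acts on the union $Y$ of the fibres over periodic vertices. On each copy, $f$ acts by an element of $F_v$ or by a lift of the map of $T_v/F_v$. Large powers of $f$ act by elements of large degree. So $Y$ inherits the relative train track properties and (S1)–(S4), with the same units and rays. It contains vertices $o_i$ fixed by the $t_i$.

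**Step 2: attaching points.** For each chosen periodic direction $d$, let $\xi(d)$ be the $t_d$-fixed vertex supplied by the induction. When the fibre is a point there is no choice to make. Extend $\Gamma$-equivariantly to all periodic directions.

For any other direction $d$ at a periodic vertex, put $\xi(d)=f^{-k}\xi(f^kd)$ with $k$ large. This is well defined by (F3). It is a periodic vertex of the correct fibre, and (1) holds.

**Step 3: changing the marking.** Consider the pairs $\{d,d'\}$ at periodic vertices of $S^+$ that are crossed by the image of an edge, or are the image of a turn at a non-periodic vertex. They form finitely many $F$-orbits. By (S4) in $Y$, there is $k$ such that all the corresponding paths $f^k_\#[\xi(d),\xi(d')]$ are trivial or completely split.

Replace the action on $Y$ by $h*y=f^khf^{-k}y$. Take $T_{f^kv}$ as the new fibre over $v$, and replace $\xi$ and $o_i$ by $f^k\xi$ and $f^ko_i$.

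The set of maps of each degree on $Y$ is unchanged, so the previous properties persist, including (1). Now $[\xi(d),\xi(d')]$ is itself trivial or completely split for each of these pairs.

**Step 4: the remaining fibres.** A non-periodic vertex $v$ has trivial stabilizer and finite valence. Induct on the time that $v$ takes to become periodic.

Let $T_v$ be a copy of the convex hull in $T_{fv}$ of the points $\xi(fd)$, where $d$ ranges over the directions at $v$. Let $f\colon T_v\to T_{fv}$ be the inclusion, and let $\xi(d)$ be the copy of $\xi(fd)$. This construction is equivariant and satisfies (1).

**Step 5: the map.** Attach the edges of $S^+$ to the fibres using $\xi$, and call them *top edges*. The result is a tree $T$ with the required stabilizers.

For a nontrivial edge path $\rho$ in $S^+$, let $\hat\rho$ be the path in $T$ with the same first and last edges. Define $f(\hat E)=\widehat{f(E)}$. By (1), this agrees with the map on the fibres.

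Order the strata as follows.

1. First take the strata of $Y$, interleaved so as to realize the given chain.
2. Next take the nontrivial fibres from Step 4, as zero strata, in the order of their construction.
3. Last take the edges of $S$, followed by the hairs.

The map $f$ sends top directions to top directions, and fibre directions to fibre directions. So a turn with one direction of each kind is legal. A turn of top directions is legal if it is legal in $S^+$. Moreover, $f$ is injective on the attaching points in each fibre, by (F3) or by Step 4. These facts give the relative train track conditions for the stratum coming from $S$. Property (S1) is clear.

A valence-one vertex of a fibre either receives a top edge or lies in some $\Gamma o_i$. Tips of hairs also lie in these orbits. This gives the assertion about valence.

**Step 6: complete splitting.** The untightened path $h(\hat\rho)$ is obtained from the untightened path $h(\rho)$ by inserting paths in fibres between consecutive edges. If $\rho$ is guarded, then $h(\rho)$ visits its end vertices only at its ends. So $\hat\rho$ is guarded, and $h_\#\hat\rho=\widehat{h_\#\rho}$. In particular, top edges are guarded.

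A connecting path in a new zero stratum maps homeomorphically onto a connecting path or, by Step 3, onto a completely split path. By induction it is guarded.

Suppose $\rho=\rho_1\cdot\ldots\cdot\rho_j$ is a legal concatenation of edge paths in $S^+$. Every edge path of $T$ projecting to $\rho$ has the form
$$\beta_0\,\hat\rho_1\,\beta_1\cdots\hat\rho_j\,\beta_j, \tag{2}$$
where each $\beta_i$ lies in a fibre. After omitting the trivial $\beta_i$, all junction turns are legal.

Apply this to a complete splitting of $f(E)$, chosen to start with a single edge when $E$ starts with a growing direction. For $f(\hat E)$, the paths $\beta_0$ and $\beta_j$ are trivial. Each other $\beta_i$ is trivial, a connecting path, or completely split by Step 3. This proves (S2).

The ray of a growing top direction is the lift of its ray in $S^+$. Hence bridges lift to bridges, and (2) also proves (S3).

Finally, let $\sigma$ be any edge path in $T$. By Proposition 5, after iteration its projection is a point or is completely split. In the first case, further iterates of $\sigma$ lie in $Y$, where (S4) holds. In the second case, write $\sigma$ as in (2). For large $k$, each $f^k_\#\beta_i$ lies in $Y$ and is trivial or completely split. Each $f^k_\#\hat\rho_i$ is completely split, and the junctions are legal. This proves (S4). ∎

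## 6. Counting periodic directions

In this section $|\cdot|$ counts $F$-orbits. Let $\mathcal D$ be an $F$-invariant set of periodic directions. We use the following notation.

- $\mathcal D_{\rm per}$ is the set of directions in $\mathcal D$ that lie in periodic strata.
- $\mathcal D_{\rm gr}$ is the set of growing directions in $\mathcal D$.
- $V_0$ is the set of base vertices of directions in $\mathcal D$ that have trivial stabilizer.
- $\mathcal P_{\rm EG}$ is the set of ends $P_d$ with $d\in\mathcal D$ in an EG stratum.

Put
$$\mu(\mathcal D)=\tfrac12|\mathcal D_{\rm per}|+|\mathcal D_{\rm gr}|-|V_0|-\tfrac12|\mathcal P_{\rm EG}|.$$

**Proposition 7.** *In the tree constructed in §5, $\mu(\mathcal D)\le\operatorname{rk}F-1$, provided that $F$ is countable.*

*Proof.* We follow the induction of §5. If $T$ is a point, both sides are zero. Otherwise, divide $\mathcal D$ into top directions and fibre directions. The vertices and ends subtracted for these parts are distinct, and they are also subtracted in $T$. So
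$$\mu_T(\mathcal D)\le\mu_{S^+}(\mathcal D_{\rm top})+\sum_v\mu_{T_v}(\mathcal D\cap T_v),$$
where $v$ ranges over $F$-orbits of vertices of $S$ with $F_v\ne1$. Also
$$\operatorname{rk}F-1=(\operatorname{rk}_{\mathcal B}F-1)+\sum_v(\operatorname{rk}F_v-1).$$
The initial direction of a hair and its tip together contribute $1-1=0$. It therefore suffices to show that $\mu_S\le\operatorname{rk}_{\mathcal B}F-1$.

Let $n_v$ count the $F$-orbits of directions in $\mathcal D$ based in the orbit of $v$. Let $n_P$ count those whose end lies in the orbit of $P$. The sums below run over the orbits that occur.

**Isometric case.** Here
$$2\mu_S=\sum_{F_v=1}(n_v-2)+\sum_{F_v\ne1}n_v .$$
Every vertex has valence at least two. So this expression is largest when $\mathcal D$ contains all directions, and then it equals $2\operatorname{rk}_{\mathcal B}F-2$.

**Expanding case.** Here
$$2\mu_S=\sum_{F_v=1}(n_v-2)+\sum_{F_v\ne1}n_v+\sum_P(n_P-1).$$
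Every edge lies on a legal axis, because some iterated edge image crosses its orbit twice with the same orientation. Thus each vertex has a legal turn. By iteration, each periodic vertex has at least two periodic directions. So again we may assume that $\mathcal D$ contains all periodic directions.

*The limit tree.* Let $S_\infty$ be the $\mathbb R$-tree defined by the pseudometric $\lim_k\lambda^{-k}\operatorname{dist}(f^kx,f^ky)$. The projection $\pi\colon S\to S_\infty$ is isometric on legal paths. Each $h\in\Gamma^+$ induces a homothety of ratio $\lambda^{\deg h}$. The tree $S_\infty$ is a union of axes, so it is minimal.

Its arc stabilizers are trivial. Indeed, suppose $g\ne1$ fixes an arc. Then $g$ fixes $\pi(I)$ for some nontrivial segment $I$ of an edge. The element $g_k=f^kgf^{-k}$ moves both endpoints of the legal path $f^kI$ by $o(\lambda^k)$. For large $k$ it is therefore hyperbolic, and its axis shares more than two fundamental domains with $f^kI$. So this axis is legal, and $g_k$ is hyperbolic in $S_\infty$. This is impossible, since $g_k$ fixes $\pi(f^kI)$.

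*An auxiliary graph.* Let $\mathcal G$ be the bipartite graph whose vertices are the periodic vertices of $S$ and the ends $P_d$. Each $d\in\mathcal D$ gives an edge from its base vertex to $P_d$. The group $\Gamma$ acts on $\mathcal G$. We make three observations.

(i) *Periodic vertices $x,y$ lie in one component of $\mathcal G$ if and only if $\pi x=\pi y$.*

If $P_d=P_{d'}$, then $t_d$ and $t_{d'}$ have a common power, since this end has trivial stabilizer by Lemma 2. That power fixes both base vertices, so they have the same $\pi$-image. Conversely, suppose $x\neq y$ and $\pi x=\pi y$. By Lemma 3, some $f^k_\#[x,y]$ consists only of bridges. So $f^kx$ and $f^ky$ lie in one component, and hence so do $x$ and $y$.

(ii) *$\mathcal G$ is a forest.*

Suppose $d\ne d'$ have the same end, with base vertices $x,x'$. The map $\pi$ is injective on each ray, so neither base vertex lies on the other ray. Thus $[x,x']$ has inward directions $d,d'$. A cycle in $\mathcal G$ would therefore give a closed path without backtracking in $S$.

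(iii) *If $d,d'$ determine the same direction in $S_\infty$, then $P_d=P_{d'}$.*

Powers of $t_d,t_{d'}$ of equal degree differ by an element of $F$ fixing that direction. So they are equal, say to $t$. Choose non-initial points $y\in R_d$ and $y'\in R_{d'}$ with $\pi y=\pi y'$. The points $t^jy$ and $t^jy'$ move out along their rays at rate $\lambda^{j\deg t}$. Their distance is $o(\lambda^{j\deg t})$, so the rays have the same end.

*The count.* Let $K$ be a component of $\mathcal G$, and let $y$ be the common $\pi$-image of its periodic vertices. By (i), $H=\operatorname{Stab}_F(K)$ equals $\operatorname{Stab}_F(y)$. If $H\cap F_v\ne1$, then $\pi v=y$, and so $v\in K$.

Let $e,v_0,p$ count the $H$-orbits in $K$ of edges, of periodic vertices with trivial stabilizer, and of ends. The action on the tree $K$ gives $\operatorname{rk}_{\mathcal B}H-1=e-v_0-p$. By (iii), $\nu(y)\ge p$. Hence
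$$2e-2v_0-p\le2\operatorname{rk}_{\mathcal B}H+\nu(y)-2 .$$
Sum over orbits of components and apply (Ind). ∎

## 7. Proof of Theorem B

### Comparison with [L]

Lyman's $c(\Phi)$ counts only infinite peripheral subgroups, so it is at most ours.

The attracting fixed points counted in [GJLL, Ma, L] lie outside the boundary of $\operatorname{Fix}\Phi$. Given such a point $P$, choose a hyperbolic $g$ with both ends in the basin of $P$. The axes of $\Phi^k(g)$ converge to $P$, so $\Phi^k(g)\to P$. Thus $P$ is attracting in our sense.

An eigenray in [L] is the attracting end $P$ determined by a non-linear NEG edge $E$ of a CT for some $\varphi^m$. Let $o$ be the initial vertex of $E$. Let $B$ stabilize the component of the lower filtration element that contains the terminal vertex of $E$. Then $P\in\partial B$.

For $1\ne g\in B$, the path $[o,go]$ has the same height as $E$ and begins with $E$. Its large iterates are completely split [L, Lemma 6.12]. Their first term is $E$, because $E$ is non-linear. So $\Phi^{mk}(g)\to P$, and $P$ is an eigenray in our sense.

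### The proof

**Lemma 8.** *Let $h$ have degree one and induce $\Phi$ by conjugation. If $h$ fixes a direction $d$ in an EG stratum of a completely split train track $T$, then $P_d$ is not an eigenray of $\Phi$.*

*Proof.* Let $B$ be a free factor with $P_d\in\partial B$, and let $T_B$ be its minimal subtree. The intersections $T_B\cap gT_B$, for $g\notin B$, have uniformly bounded diameter. Indeed, $T$ is equivariantly quasi-isometric to a tree in which the corresponding translates are disjoint.

Let $z$ and $E$ be the base vertex and the edge of $d$. By exponential growth, some $h^k_\#E$ crosses a second translate of $E$. Doubling $k$ if necessary, it crosses a coherently oriented translate $gE$ with $g\ne1$. Edges of this stratum do not cancel under further iteration [BH, Lemma 5.8].

So $g_j=\Phi^j(g)$ maps the initial segment $h^j_\#E$ of $R_d$ coherently into $R_d$. A tail of $R_d$ lies in $T_B$, so $g_j\in B$ for all large $j$. On the other hand, $g_j^{-1}z$ never lies in the direction $d$ from $z$. Thus, for large $j$, no subsequence of the $\Phi$-iterates of $g_j^{-1}\in B$ converges to $P_d$. ∎

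Let $\Phi_1,\dots,\Phi_s\in\varphi$ be pairwise non-isogredient, induced by elements $h_1,\dots,h_s$ of degree one. Apply Theorem 6 to this list. Fix $h=h_i$ and $\Phi=\Phi_i$. Let $C=\operatorname{Fix}\Phi$, which is the centralizer of $h$ in $F$.

Define a graph $\mathcal N$ as follows.

- Its vertices are the $h$-fixed vertices of $T$, and the ends $P_d$ of the $h$-fixed growing directions.
- Its edges are the $h$-fixed edges of periodic strata, and one edge from the base of each $h$-fixed growing direction $d$ to $P_d$.

**The graph $\mathcal N$ is connected and $\mathcal N/C$ is finite.** The path between two distinct fixed vertices is completely split by (S4). By Lemma 1, $h$ fixes the endpoints and end directions of each of its units. So each unit is an edge of a periodic stratum or a bridge. This proves connectivity.

If $h_i$ fixes $d$ and $h_j$ fixes $gd$, then $gh_ig^{-1}=h_j$ by (F1). Hence $i=j$ and $g\in C$. Therefore:

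(∗) *The $\operatorname{Fix}\Phi_i$-orbits of $h_i$-fixed directions, for all $i$ together, inject into the set of $F$-orbits of directions.*

In particular, $\mathcal N/C$ is finite.

**Every attracting end $P$ is a vertex of $\mathcal N$ with trivial stabilizer.** Take a fixed vertex $x$ and an element $g$ with $\Phi^k(g)\to P$. Then $y=gx$ satisfies $h^ky\to P$.

The ray $[x,P)$ has a last fixed vertex $z$. Otherwise infinitely many of its vertices would lie in one $C$-orbit, and $P$ would be a limit of elements of $C$.

Replace $y$ by an iterate, so that $[z,y]$ is completely split and every $[z,h^ky]$ starts in the direction $d$ pointing to $P$. By Lemma 1(a), $hd=d$. By the choice of $z$, the direction $d$ is growing.

Let $[z,z']$ be the first unit of $[z,y]$, and put $z_k=h^kz'\in[z,h^ky]$. If this unit is an edge, then $z_k\to P_d$, and so $P=P_d$.

Suppose instead that it is a bridge, with second direction $d'$. Put $m=\deg t_{d'}$ and $w=h^mt_{d'}^{-1}\in F$. The element $w$ fixes $P_d$, so it commutes with $h$ by (F4). Hence $z_{mk}=w^kz'$. If $w\neq1$, then $w^k\to P$, which is excluded.

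So $w=1$. The sequence $(z_k)$ is then periodic, and hence lies on $[z,P)$. By the choice of $z$, we have $z_{k+1}\ne z_k$. For large $k$, the point $z_{k+1}$ lies on $[z,h^ky]$, where $z_k$ is a junction. By Lemma 1(b), $z_{k+2}$ lies on the same side of $z_{k+1}$ as $z_{k+1}$ does of $z_k$. So the sequence is eventually strictly monotone, a contradiction.

Thus $P=P_d$. Its stabilizer is trivial, since otherwise (F4) would make $P$ a limit of elements of $C$.

**The count.** Now let $|\cdot|$ count $C$-orbits. Let $\mathcal E$ be the edge set of $\mathcal N$. Let $V_0$ and $V_1$ be the fixed vertices of $T$ with trivial and nontrivial $F$-stabilizer. Divide the ends in $\mathcal N$ into $\mathcal P_0$ and $\mathcal P_1$ in the same way.

Let $Q$ be the quotient of $C$ by the subgroup generated by its peripheral elements. It is a free group. A vertex fixed by a nontrivial element of $C$ is fixed by $h$. The $\Phi$-invariant peripheral subgroups correspond to $V_1$. So
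$$\operatorname{rk}C+c(\Phi)=|V_1|+\operatorname{rank}Q.$$

Killing in $Q$ the cyclic stabilizers of the ends in $\mathcal P_1$ leaves a quotient of $\pi_1(\mathcal N/C)$. Abelianizing gives $\operatorname{rank}Q\le b_1(\mathcal N/C)+|\mathcal P_1|$, where $b_1$ is the first Betti number. Hence
$$\operatorname{rk}C+c(\Phi)-1\le|\mathcal E|-|V_0|-|\mathcal P_0|.$$

Let $\mathcal P_{\rm EG}$ be the set of ends of $h$-fixed EG directions. It is contained in $\mathcal P_0$ by Lemma 2. We have $a(\Phi)\le|\mathcal P_0|$, and Lemma 8 gives $b(\Phi)\le|\mathcal P_0|-|\mathcal P_{\rm EG}|$. Therefore
$$\operatorname{rk}C+\tfrac12a(\Phi)+\tfrac12b(\Phi)+c(\Phi)-1\le|\mathcal E|-|V_0|-\tfrac12|\mathcal P_{\rm EG}|. \tag{3}$$

Let $\mathcal D$ be the set of $F$-translates of directions fixed by some $h_i$, and sum (3) over $i$. By (∗), the edge terms add up to the positive terms of $\mu(\mathcal D)$. Every orbit subtracted in $\mu(\mathcal D)$ is subtracted at least once in the sum. So the sum is at most $\mu(\mathcal D)$, which is at most $n+r-1$ by Proposition 7.

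This holds for every finite family of isogredience classes. Applying it to families whose terms are all positive proves Theorem B. ∎

## 8. Proof of Theorem C

We recall what is needed from [L, §§5–6]. A relative train track map is rotationless if the following two conditions hold. Lyman requires them only at principal vertices.

- (R1) Every periodic vertex and every periodic direction is fixed by an element of degree one.
- (R2) If an element $h$ of degree one fixes a direction at $v$, then it fixes every $h$-periodic direction at $v$.

We use the following facts from [L].

- If every relative train track map has a rotationless iterate, then (a) and (b) hold [L, Proposition 5.19 and Theorem 1].
- A CT represents a rotationless outer automorphism [L, Lemma 6.6 and Proposition 5.19]. So (b) implies (a).
- Suppose $\varphi$ is rotationless and $\Phi\in\varphi$ fixes two vertices with infinite stabilizer. Then $\Phi$ is principal. By definition, it fixes every $\Phi$-periodic vertex with infinite stabilizer.

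**(c) implies (a) and (b).** Let $f$ be a relative train track map. Pass to an iterate satisfying (R1). Let $d$ be a periodic direction at $v$, put $h=t_d$, and let $\alpha$ be the automorphism of $F_v$ induced by $h$.

In each $F_v$-orbit of directions at $v$ that contains an $h$-periodic direction, choose one such direction $d_j$. Let $p$ be a common period of these finitely many directions. For $g\in F_v$ we have
$$h^{pk}(gd_j)=\alpha^{pk}(g)\,d_j .$$
Since $F_v$ acts freely on directions, $gd_j$ is $h$-periodic only if $g$ is $\alpha$-periodic. By (c), a single power of $h$ fixes all $h$-periodic directions at $v$.

There are finitely many $F$-orbits of directions $d$. So some iterate of $f$ satisfies (R1) and (R2).

**(a) implies (c).** Suppose $\alpha\in\operatorname{Aut}(A_i)$ has finite orbits of unbounded size. Then $A_i$ is infinite. Write $F=A_i*B$, where $B\neq 1$ is the free product of the other factors. Put $\Phi=\alpha*\mathrm{id}_B$.

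Let $v$ be the vertex fixed by $A_i$, and choose $1\ne b\in B$. Every power $\Phi^m$ fixes $v$ and $bv$. Choose $g\in A_i$ whose $\alpha$-period is finite and does not divide $m$. The vertex $gbv$ is $\Phi^m$-periodic, but its image $\alpha^m(g)bv$ differs from it. So no power of the outer class of $\Phi$ is rotationless. ∎

**Examples.**

1. Let $A=BS(2,3)=\langle a,s\mid sa^2s^{-1}=a^3\rangle$. In its Bass–Serre tree, $a$ fixes a unique vertex $v$. So $a^j$ commutes with $s^kas^{-k}$ exactly when it fixes $s^kv$, that is, when $3^k$ divides $j$. Conjugation by $a$ therefore has unbounded periods. The corresponding partial conjugation of $A*\mathbb Z$ has no power represented by a CT.

2. The first Grigorchuk group is a torsion group of unbounded exponent, and its outer automorphism group has exponent two [GS]. Each of its automorphisms therefore has finite order. It satisfies (c), although it fails the criterion of [L].

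## References

- [BFH] M. Bestvina, M. Feighn, M. Handel, *The Tits alternative for Out(Fₙ) I*, Ann. of Math. 151 (2000).
- [BG] M. Bridson, D. Groves, *The quadratic isoperimetric inequality for mapping tori of free group automorphisms*, Mem. Amer. Math. Soc. 203 (2010).
- [BH] M. Bestvina, M. Handel, *Train tracks and automorphisms of free groups*, Ann. of Math. 135 (1992).
- [CT] D. Collins, E. Turner, *Efficient representatives for automorphisms of free products*, Michigan Math. J. 41 (1994).
- [FH1] M. Feighn, M. Handel, *The recognition theorem for Out(Fₙ)*, Groups Geom. Dyn. 5 (2011).
- [FH2] M. Feighn, M. Handel, *Algorithmic constructions of relative train track maps and CTs*, Groups Geom. Dyn. 12 (2018).
- [FM] S. Francaviglia, A. Martino, *Stretching factors, metrics and train tracks for free products*, Illinois J. Math. 59 (2015).
- [GJLL] D. Gaboriau, A. Jaeger, G. Levitt, M. Lustig, *An index for counting fixed points of automorphisms of free groups*, Duke Math. J. 93 (1998).
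- [GL] D. Gaboriau, G. Levitt, *The rank of actions on ℝ-trees*, Ann. Sci. École Norm. Sup. 28 (1995).
- [GS] R. Grigorchuk, S. Sidki, *The group of automorphisms of a 3-generated 2-group of intermediate growth*, Internat. J. Algebra Comput. 14 (2004).
- [Gu] Y. Guerch, *Aperiodicity properties of automorphism groups of free products*, arXiv:2601.03947.
- [H] C. Horbez, *The boundary of the outer space of a free product*, Israel J. Math. 221 (2017); arXiv:1408.0543.
- [L] R. A. Lyman, *CTs for free products*, arXiv:2203.08868.
- [L2] R. A. Lyman, *Train track maps on graphs of groups*, Groups Geom. Dyn. 16 (2022); arXiv:2102.02848.
- [Ma] A. Martino, *An index theorem for automorphisms of free products*, J. Group Theory 2 (1999).
- [Mu] J. P. Mutanguha, *Limit pretrees for free group automorphisms: existence*, arXiv:2112.10846.
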